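# Large-order limit of the rational solutions of the massive Thirring model

Claude

*Autonomous unpublished manuscript*

**Abstract.** The massive Thirring model has a hierarchy of rational solutions whose $N$-th member consists of $N$ algebraic solitons of equal mass. We determine the limit $N\to\infty$ of the fundamental solutions, a problem posed by Zhao, He, Feng and Pelinovsky. On the scale $(x,t)=\mathcal O(N)$, the solution is locally a modulated periodic wave in a semialgebraic region inside the light cone, and locally an explicit plane wave outside this region. We also find the weak limit of the mass density in the whole plane. On the scale $(x,t)=\mathcal O(N^{-2})$, the rescaled solution converges with error $\mathcal O(N^{-2})$ to a solution of the massless Thirring model. As a preliminary step, we prove the pole count and the mass quantization for every $N$ without any hypothesis.

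## 1. Introduction

### 1.1. Motivations

The massive Thirring model (MTM) is the integrable [13] nonlinear Dirac system
$$i(u_t+u_x)+v=|v|^2u,\qquad i(v_t-v_x)+u=|u|^2v .$$
In the coordinates defined by $t=2(\xi+\eta)$ and $x=2(\xi-\eta)$, it reads
$$iu_\xi+2v=2|v|^2u,\qquad iv_\eta+2u=2|u|^2v. \tag{1.1}$$

Zhao, He, Feng and Pelinovsky [14, Theorems 1 and 2] constructed, for every $N$, a family of rational solutions $u=g/\bar f$, $v=h/f$ with $2N$ real parameters. Here $f,g,h$ are double Wronskians, and $f=P_N$ is a polynomial of degree $N^2$ in $x$. Two of their bilinear equations say that, wherever $f\ne0$,
$$\partial_\xi\arg f=-|v|^2,\qquad \partial_\eta\arg f=|u|^2. \tag{1.2}$$
Assuming that a certain principal polynomial has exactly $N$ real roots, they located the poles for large $|t|$ and showed that the mass is $4\pi N$ [14, Theorem 3]. They left open the pattern formed by these solutions as $N\to\infty$. The purpose of this paper is to find that pattern.

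### 1.2. Main results

The member of the $N$-th family with all parameters equal to zero is called *fundamental* and is denoted by $(u_N,v_N)(\xi,\eta)$. The first theorem is preparatory. It gives the conclusions of [14, Theorem 3] without its hypothesis and for all times.

**Theorem 1.** *For every $N$ and all values of the parameters, $P_N$ has no zeros in $\mathbb R^2$. For every $t$, it has $N(N-1)/2$ zeros in the upper half-plane of $x$ and $N(N+1)/2$ in the lower half-plane, and $\int_{\mathbb R}(|u|^2+|v|^2)\,dx=4\pi N$. Moreover, $|u|,|v|\le 2N$, and $u_N(0,0)=v_N(0,0)=2N$.*

The main result concerns the scale $(\xi,\eta)=N(X,Y)$, on which the light cone is $XY=0$. For $XY\neq0$, consider real polynomials
$$\Delta(k)=X^2k^6-2X^2k^5+\dots-2Y^2k+Y^2,\qquad \Delta(1)=-1, \tag{1.3}$$
and put
$$\omega=\frac{\sqrt{\Delta(k)}}{k^2(k-1)}\,dk .$$
We call $\Delta$ *admissible* if it has one of the following two types, where $0<a<1<b$.

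**Type P.** $\Delta=(k-a)(k-b)q(k)^2$ with a real quadratic $q$. Write $(k-a)(k-b)=k^2-2mk+p^2$. For a suitable sign of $p$, condition (1.3) is equivalent to $q=Xk^2+X(m-1)k-Y/p$ together with
$$Xp^3(m-1)+Y(m-p^2)=0,\qquad (Xm-Y/p)^2(2m-1-p^2)=1. \tag{1.4}$$
If $XY<0$, we require $p>0$. If $XY>0$, we require that the zeros of $q$ are real and lie outside $(a,b)$.

**Type E.** $XY>0$ and $\Delta=X^2(k+\kappa)^2(k-a)(k-b)(k-\lambda)(k-\bar\lambda)$, where $\kappa>0$, $\operatorname{Im}\lambda>0$, and
$$\operatorname{Im}\int_b^\lambda\omega=0 \tag{1.5}$$
along a path in the upper half-plane $\mathbb H$.

For type E, let $k_1,\dots,k_4$ stand for $a,b,\lambda,\bar\lambda$, and define
$$\ell=|\lambda|\sqrt{ab},\qquad \Omega=-\frac14\sum_j\Big(k_j+\frac{\ell}{k_j}\Big),$$
$$r_{1,2}=\tfrac14\big(\sqrt a+\sqrt b\mp2\operatorname{Re}\sqrt\lambda\big)^2,\qquad r_{3,4}=\tfrac14\big(\sqrt b-\sqrt a\mp2i\operatorname{Im}\sqrt\lambda\big)^2 .$$

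**Theorem 2.** *For each $(X,Y)$ with $XY\ne0$ there is exactly one admissible $\Delta$, and it depends continuously on $(X,Y)$. Let $\mathcal S$ be the open set where it has type E. Let $\Gamma$ be the set where it has type P and $q(a)q(b)=0$; this set lies on an algebraic curve.*

*Suppose that $(\xi_N,\eta_N)/N\to(X,Y)\notin\Gamma$ with $XY\ne0$. Then the translates $(u_N,v_N)(\xi_N+\cdot,\eta_N+\cdot)$ are precompact in $C^1_{\rm loc}(\mathbb R^2)$, and their limit points $(u,v)$ are as follows.*

*(a) If $(X,Y)\notin\mathcal S$, then, up to a constant phase,*
$$v=\sqrt{\tfrac{m-p}2}\;e^{-i(m+p)(\xi+\eta/p^2)},\qquad u=-\frac vp. \tag{1.6}$$

*(b) If $(X,Y)\in\mathcal S$, then $(u,v)=e^{2i\Omega\xi}(\hat u,\hat v)(\eta-\ell\xi)$. The function $r=|\hat v|^2$ is periodic with range $[r_1,r_2]$, and*
$$(r')^2=-\frac4{\ell^2}\prod_{j=1}^4(r-r_j),\qquad \ell|\hat u|^2=r+\frac14\sum_j\Big(\frac{\ell}{k_j}-k_j\Big). \tag{1.7}$$
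*This wave is determined by $(X,Y)$ up to a translation and a constant phase.*

*Furthermore, $|u_N(NX,NY)|^2$ and $|v_N(NX,NY)|^2$ converge in the sense of distributions on $\mathbb R^2$ to the mean values of $|u|^2$ and $|v|^2$ for these waves. The convergence is uniform on compact sets disjoint from $\mathcal S\cup\Gamma\cup\{XY=0\}$.*

**Remark 1.** Section 5 makes the result explicit in two cases. At $t=0$, the limiting amplitude $\rho$ of both components solves
$$\rho^3+\rho=N/|x| .$$
On the line $x=0$, the region $\mathcal S$ is exactly $|t|>N/2$.

**Remark 2.** Theorem 2 gives no rate of convergence, and it does not determine the phase or the translation of the local wave. It does not describe the transition layers along $\Gamma$ and the light cone. The conjecture on real roots in [14] is neither used nor proved here.

The last theorem resolves the peak of height $2N$.

**Theorem 3.** *The equation*
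$$2\tau Z'+Z=2+8i\tau|Z|^2Z \tag{1.8}$$
*has a unique solution that is continuous on $\mathbb R$, and $Z(0)=2$. Let $I(\tau)=\int_0^\tau|Z|^2$. Uniformly for bounded $(\tau_1,\tau_2)$,*
$$\frac1N(u_N,v_N)\Big(\frac{\tau_1}{N^2},\frac{\tau_2}{N^2}\Big)=\big(Z(\tau_2),Z(\tau_1)\big)\,e^{-2i(I(\tau_1)+I(\tau_2))}+\mathcal O(N^{-2}).$$

The limit solves the massless Thirring model. It consists of two ridges that travel at the speed of light and interact only through their phases.

### 1.3. Comparison with previous works

For $N=2$, the absence of real zeros and the value of the mass were obtained in [10]. For general $N$, the absence of real zeros was conjectured in [14], where the peak value was computed for $N\le6$.

For the focusing NLS equation, large-order limits of multiple-pole solitons and rogue waves were found in [2, 3, 4, 5] by Riemann–Hilbert methods. Our two scalings follow those works. Their far-field results, unlike ours, include phases and error terms. On $\eta=0$ our spectral phase is that of the NLS time flow, so we expect $Z$ to be a section of the rogue wave of infinite order [4]; we do not use this.

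The far field of the MTM differs from that of the NLS solitons in [3]. The eigenvalue is embedded in the continuous spectrum, and there is no region in which the solution tends to zero as $N\to\infty$.

The local waves themselves are known. The plane waves (1.6) are spectrally stable for $p>0$ and unstable for $p<0$ [15]. The waves in (b) are Lorentz transforms of the standing periodic waves studied in [6]. The factorization in (1.7) is of the kind used by Kamchatnov [11], and (1.5) is a Boutroux condition [1].

### 1.4. Methodology and organization of the paper

In Section 2 we rewrite the double Wronskians as a Padé problem and prove Theorem 1.

Section 3 proves Theorem 2 without Riemann–Hilbert parametrices. The wave function satisfies a differential equation in the spectral parameter. Its exponential growth rates converge to a harmonic map into a tree with three legs, and this map fixes the spectral curve. We then show that the limiting Lax matrix vanishes at the nodes of the curve, which determines the local wave.

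Harmonic maps into trees were developed in [9], and their relation to WKB problems is discussed in [12]. The use of linear relations to constrain limits of subharmonic functions is familiar from [8].

Section 4 proves Theorem 3, and Section 5 gives examples.

## 2. Proof of Theorem 1

Put $k=-\zeta^2$, where $\zeta$ is the spectral parameter of [14]. Let $s=\sqrt k$ and $\vartheta=k\xi+\eta/k$, and write $F^*(k)=\overline{F(\bar k)}$. The double Wronskians of [14] are built from the first $2N$ Taylor coefficients at $k=1$ of
$$\phi=c(k)e^{-i\vartheta},\qquad \psi=s\phi^* .$$
The polynomial $c$, with $c(1)\ne0$, carries the parameters, and $c=1$ gives the fundamental solution.

A $\xi$-derivative multiplies $\phi$ by $-ik$ and $\psi$ by $ik$. Multiplication by $k$ acts on the Taylor coefficients with determinant one. Hence the formulas of [14, Theorem 1] become
$$\begin{aligned}
f&=(-i)^N|k\phi,\dots,k^N\phi;\psi,\dots,k^{N-1}\psi|, &\bar f&=(-i)^N|\phi,\dots,k^{N-1}\phi;\psi,\dots,k^{N-1}\psi|,\\
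g&=(-i)^N|\phi,\dots,k^N\phi;k\psi,\dots,k^{N-1}\psi|, &h&=-(-i)^N|\phi,\dots,k^N\phi;\psi,\dots,k^{N-2}\psi|.
\end{aligned}$$
Let $\epsilon=(-1)^{N+1}$. Cramer's rule gives polynomials
$$\alpha=f+\dots+(-1)^N\bar f\,k^N,\qquad \beta=\epsilon g+\dots-h\,k^{N-1}$$
such that
$$\alpha\phi+\beta\psi=\mathcal O\big((k-1)^{2N}\big). \tag{2.1}$$

**Lemma 1.** *For real $(\xi,\eta)$ we have $f\ne0$ and*
$$\alpha\alpha^*-k\beta\beta^*=|f|^2(k-1)^{2N}. \tag{2.2}$$
*Moreover, $\alpha$ has no zeros on $[0,\infty)$.*

*Proof.* Suppose that polynomials $\tilde\alpha,\tilde\beta$ satisfy $\tilde\alpha\phi=-\tilde\beta\psi$ to order $n$ at $k=1$. Multiplying by the conjugate relation shows that $\tilde\alpha\tilde\alpha^*-k\tilde\beta\tilde\beta^*$ vanishes to order $n$. On $k<0$ this polynomial equals $|\tilde\alpha|^2+|k||\tilde\beta|^2$. It is therefore nonzero unless $\tilde\alpha=\tilde\beta=0$.

If $\bar f=0$, there is a nontrivial relation with $n=2N$ and both degrees at most $N-1$. The polynomial above then has degree less than $2N$, a contradiction. Thus $f\neq0$, and the same observation applied to (2.1) gives (2.2).

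By (2.2), a zero of $\alpha$ on $[0,\infty)$ can only be $k=1$, and then $\beta(1)=0$. The pair $(\alpha,\beta)/(k-1)$ would satisfy the relation with $n=2N-1$, while its polynomial would be $|f|^2(k-1)^{2N-2}$. This is impossible. ∎

*Mass and poles.* Let $z_1,\dots,z_N$ be the zeros of $\alpha$, with $\arg z_j\in(0,2\pi)$. Since $\prod z_j=f/\bar f$, formula (1.2) gives
$$|u|^2+|v|^2=-4\,\partial_x\arg f=-2\,\partial_x\sum_j\arg z_j .$$
Fix $t$ and put $\tau=ix(k-1)$. As $|x|\to\infty$, the quotient $\psi/\phi$ converges locally uniformly in $\tau$ to a nonzero multiple of $e^\tau$. The Padé table of $e^\tau$ is normal. Hence $\alpha$, suitably normalized, converges to the numerator of the $[N/N-1]$ approximant of $e^\tau$.

The $N$ zeros of this numerator lie in $\operatorname{Re}\tau<0$. This is equivalent, under $\tau\mapsto-\tau$, to Ehle's theorem [7] that the poles of the $[N-1/N]$ approximant lie in the open right half-plane. Thus $z_j\to1$, and $\operatorname{Im}z_j$ has the sign of $x$ for large $|x|$.

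It follows that $\sum\arg z_j$ decreases from $2\pi N$ to $0$, so the mass is $4\pi N$. The total change of $\arg f$ is $-\pi N$. Therefore $f$ has $N$ more zeros in the lower half-plane than in the upper one, and their total number is $N^2$.

*Amplitude.* Define
$$G=\frac1{|f|(1-k)^N}\begin{pmatrix}\alpha^*&\epsilon s\beta^*\\ \epsilon s\beta&\alpha\end{pmatrix}.$$
By (2.2), $\det G=1$ and $G$ is unitary for $s\in i\mathbb R$. Its second row satisfies
$$(G_{21},G_{22})\sim\frac{(sg,\,f)}{|f|}\quad(s\to0),\qquad (G_{21},G_{22})\sim\frac{(h/s,\,\bar f)}{|f|}\quad(s\to\infty). \tag{2.3}$$
The matrix $G$ is a Laurent polynomial of degree at most $N$ in $(s-1)/(s+1)$. Bernstein's inequality and the maximum principle give
$$\|\partial_sG\|\le\frac{2N}{1+|s|^2}\quad(s\in i\mathbb R),\qquad \|G^{\pm1}\|\le e^{N\gamma}\quad(\operatorname{Re}s>0), \tag{2.4}$$
where $\gamma=\log|(s+1)/(s-1)|$. Letting $s\to0$ and $s\to\infty$ in the first bound gives $|u|,|v|\le2N$.

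Since $f\neq0$, the solution of (2.1) is unique up to a factor. In terms of its coefficients, $u=-\beta_0/\alpha_N$ and $v=-\beta_{N-1}/\alpha_0$. For $c=1$ and $\xi=\eta=0$, the solution is $\alpha+s\beta=(1-s)^{2N}$, so $u_N=v_N=2N$. This proves Theorem 1. ∎

From now on $c=1$. The substitution $k\mapsto1/k$ in (2.1) gives the symmetry
$$u_N(\xi,\eta)=v_N(\eta,\xi). \tag{2.5}$$

## 3. Proof of Theorem 2

### 3.1. A differential equation in the spectral parameter

Let $\Psi=Ge^{i\vartheta\sigma_3}$ with $\sigma_3=\operatorname{diag}(1,-1)$. Let $e_0=(1,\epsilon)^T$, $e_1=(1,0)^T$ and $e_2=(0,1)^T$. In this subsection $(X,Y)=(\xi,\eta)/N$ and $(u,v)=(u_N,v_N)$.

**Lemma 2.** *We have $\Psi_\xi=U\Psi$, $\Psi_\eta=V\Psi$ and $\Psi_k=N\mathcal A_N\Psi$, where*
$$U=i\begin{pmatrix}k+|v|^2&-2s\bar v\\2sv&-k-|v|^2\end{pmatrix},\qquad V=i\begin{pmatrix}k^{-1}+|u|^2&-2\bar u/s\\2u/s&-k^{-1}-|u|^2\end{pmatrix},$$
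$$\mathcal A_N=\frac{i}{k^2(k-1)}\begin{pmatrix}A&-2sB^*\\2sB&-A\end{pmatrix}.$$
*Here, for some complex $B_1$,*
$$A=(k-1)(Xk^2-Y)+2X|v|^2k^2+2Y|u|^2k,\qquad B=Xvk^2+B_1k+Yu .$$
*The polynomial $\Delta_N=A^2-4kBB^*$ satisfies (1.3). For bounded $(X,Y)$, the coefficients of $A$ and $B$ are bounded uniformly in $N$, and*
$$|v_N|^2\le C|X|^{-2/3},\qquad |u_N|^2\le C|Y|^{-2/3}. \tag{3.1}$$

*Proof.* Relation (2.1) and its conjugate give $\Psi e_0=\mathcal O((k-1)^N)$ at $s=1$. Also $\Psi e_1=\mathcal O((k-1)^{-N})$ and $\det\Psi=1$. Hence $\Psi\,(e_0,e_1)$ is a holomorphic invertible matrix times $(k-1)^{N\sigma_3}$.

It follows that $\Psi_\xi\Psi^{-1}$ and $\Psi_\eta\Psi^{-1}$ are regular at $s=1$. The matrix $\Psi_k\Psi^{-1}$ has a simple pole there, with residue conjugate to $N\sigma_3$. The symmetry $\Psi(-s)=\sigma_3\Psi(s)\sigma_3$ takes care of $s=-1$.

All three matrices are traceless and rational in $s$. Their expansions at $0$ and $\infty$ follow from (1.2), (2.3) and
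$$G\sigma_3G^{-1}=\begin{pmatrix}1+2G_{12}G_{21}&-2G_{11}G_{12}\\2G_{21}G_{22}&-1-2G_{12}G_{21}\end{pmatrix}.$$
For example,
$$k\Psi_k\Psi^{-1}=kG_kG^{-1}+i(\xi k-\eta/k)\,G\sigma_3G^{-1},$$
and the first term vanishes at both points. This gives the stated formulas. The two highest and two lowest coefficients of $\Delta_N$ are computed directly, and the residue at $k=1$ gives $\Delta_N(1)=-1$.

For $k=-K<0$, the first bound in (2.4) gives
$$\|k\mathcal A_N\|\le|X|K+\frac{|Y|}K+\frac{\sqrt K}{1+K}.$$
This bounds the coefficients of $A$ and $B$. Its diagonal entry then gives $|X||v|^2\le C(|X|K+K^{-1/2})$ for $K\ge1$. Taking $K=\max(1,|X|^{-2/3})$ and using (2.5), we obtain (3.1). ∎

In the rest of the section $XY\neq0$. Changing the signs of both $X$ and $Y$ only interchanges the indices $1$ and $2$ below, so we assume $X>0$.

### 3.2. Tripod maps

Let $D=\mathbb C\setminus(-\infty,0]$ and $\varphi=Xk+Y/k$. A *tripod map* is a triple $(w_0,w_1,w_2)$ of continuous subharmonic functions on $D\setminus\{1\}$ with the following properties.

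- **(T1)** At each point the three values are $-w,w,w$ in some order, with $w\ge0$.
- **(T2)** The functions $w_1+\operatorname{Im}\varphi$ and $w_2-\operatorname{Im}\varphi$ tend to zero at $\partial D$, including $0$ and $\infty$. The function $w_0-\log|k-1|$ is bounded near $1$.

By (T1), $w_0=-\min(w_1,w_2)$. On the set $D_j=\{w_j<0\}$ both $w$ and $-w$ are subharmonic, so $w$ is harmonic there.

**Lemma 3.** *There is at most one tripod map.*

*Proof.* Given two of them, (T1) shows that
$$d:=\max_j(w_j-\tilde w_j)=\max_j(\tilde w_j-w_j)\ge0 .$$
This is the distance in a tree made of three half-lines. Where $\tilde w>0$, all $\tilde w_j$ are harmonic, so $d$ is subharmonic. The same holds where $w>0$, and elsewhere $d=0$.

Thus $d$ is subharmonic on $D\setminus\{1\}$. By (T2), it is bounded near $1$ and tends to zero at $\partial D$. Hence $d=0$. ∎

We record a consequence of (1.4). If $XYp<0$, then $m-1$ and $m-p^2$ have the same sign, and their sum is positive. In this case $q$ has positive coefficients. If $XYp>0$, then $q(0)<0$, so $q$ has exactly one positive zero.

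**Lemma 4.** *Every admissible $\Delta$ gives a tripod map with $w=|\operatorname{Im}\int_b^k\omega|$ in $\mathbb H$. Consequently there is at most one admissible $\Delta$.*

*Proof.* By (1.3), $\omega$ has residue $\pm i$ at $1$, and
$$\omega=\pm\, d\big(Xk+\mathcal O(k^{-1})\big)\ \text{ at }\infty,\qquad \omega=\pm\, d\big(Y/k+\mathcal O(k)\big)\ \text{ at }0. \tag{3.2}$$
The function $w$ is single-valued in $\mathbb H$; for type E this uses (1.5). Since $\omega$ is real on $\mathbb R\setminus[a,b]$ and has no residue at $0$ or $\infty$, $w$ vanishes on $\mathbb R\setminus((a,b)\cup\{0\})$.

On $(a,b)$ the differential $\omega$ is imaginary and has no zeros. Hence $w>0$ there, and $w=-\log|k-1|+\mathcal O(1)$. By (3.2), $w$ is positive in half-neighbourhoods of $0$ and $\infty$ in $\mathbb H$, where it equals $|\operatorname{Im}\varphi|+o(1)$.

*The case $XY<0$.* Take $\sqrt\Delta=q\sqrt{(k-a)(k-b)}$, with the root asymptotic to $k$ at infinity. Then $H=\operatorname{Im}\int_b^k\omega$ is harmonic in $\mathbb H$. Since $q>0$ on $[0,\infty)$, the function $H$ is negative on $(a,b)$ and positive just above the positive axis outside $[a,b]$. It equals $\operatorname{Im}\varphi+o(1)$ at $0$ and $\infty$. We set $(w_0,w_1,w_2)=(H,-H,|H|)$ in $\mathbb H$.

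*The case $XY>0$.* Let $O(0)$, $O(1)$ and $O(\infty)$ be the components of $\{w>0\}\cap\mathbb H$ that contain half-neighbourhoods of the indicated points. By the maximum principle there are no other components, and the zero set of $w$ in $\mathbb H$ contains no closed loop.

The zero set therefore consists of arcs ending at zeros of $\Delta$. A real zero of multiplicity $n$ carries $\lceil n/2\rceil$ ends of arcs, and $\lambda$ carries three. For type E, three arcs join $\lambda$ to $-\kappa$, $a$ and $b$. For type P, there are four ends and so two arcs. In both cases $\mathbb H$ is cut into three domains. Hence $O(0)$, $O(1)$ and $O(\infty)$ are distinct.

The domain $O(1)$ does not border the positive axis outside $[a,b]$. Indeed, the intervals adjacent to $0$ and $\infty$ border $O(0)$ and $O(\infty)$. The only other possible interval lies between $[a,b]$ and the positive zero of $q$. It is separated from $O(1)$ by the arc ending at $a$ or $b$.

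We set $w_0=-w$ on $O(1)$, $w_1=-w$ on $O(\infty)$ and $w_2=-w$ on $O(0)$. Elsewhere in $\mathbb H$ we set $w_j=w$.

*Conclusion.* In both cases, extend the triple by
$$w_0(\bar k)=w_0(k),\qquad w_1(\bar k)=w_2(k). \tag{3.3}$$
The extension is harmonic across $(a,b)\setminus\{1\}$. Every smooth piece of $\{w=0\}$ separates two different sets $D_j$. Near such a piece, each $w_j$ is one of $\pm\operatorname{Im}\int\omega$ or $|\operatorname{Im}\int\omega|$, and is subharmonic. The finitely many remaining points are removable. Properties (T1) and (T2) hold by construction.

Finally, $w$ determines $\Delta$, so Lemma 3 gives uniqueness. ∎

### 3.3. The limit of the spectral curve

Let $(\xi_N,\eta_N)/N\to(X,Y)$, and evaluate $\Psi$ at $(\xi_N,\eta_N)$. Define the subharmonic functions and unit vectors
$$w_{j,N}=\frac1N\log\|\Psi e_j\|,\qquad n_j=\frac{\Psi e_j}{\|\Psi e_j\|}.$$
With $\partial=\partial/\partial k$, we have
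$$2\partial w_{j,N}=\langle\mathcal A_Nn_j,n_j\rangle,\qquad |\det(n_i,n_j)|=e^{-N(w_{i,N}+w_{j,N})}\quad(i\ne j). \tag{3.4}$$
By (2.4) and Lemma 2, the $w_{j,N}$ are locally bounded and locally Lipschitz on $D\setminus\{1\}$, uniformly in $N$. Pass to any subsequence along which $w_{j,N}\to w_j$ and $\mathcal A_N\to\mathcal A$. The limiting polynomials are denoted by $A$, $B$ and $\Delta$.

**Lemma 5.** *The triple $(w_0,w_1,w_2)$ is a tripod map satisfying (3.3).*

*Proof.* The symmetry (3.3) already holds for finite $N$. By (3.4), $w_i+w_j\ge0$ for $i\neq j$. By (2.4),
$$|w_1+\operatorname{Im}\varphi|\le\gamma,\qquad |w_2-\operatorname{Im}\varphi|\le\gamma .$$
Since $\Psi e_0$ vanishes to order $N$ at $1$, the Schwarz lemma gives $w_0\le\log|k-1|+C$ near $1$. The opposite bound follows from $w_0\ge-w_1$. This proves (T2).

Each $e_j$ is, up to sign, a sum or difference of the other two. Hence the largest of the three values $w_j$ is attained at least twice. To prove (T1), it remains to show that
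$$d=\min_{i\ne j}(w_i+w_j)$$
vanishes.

On compact subsets of $\{d>0\}$, the second formula in (3.4) shows that the three lines $\mathbb Cn_j$ approach each other as $N\to\infty$. By the first formula, the differences $w_i-w_j$ are then locally constant. Thus $d=2w_1+\text{const}$ locally on $\{d>0\}$, and so $d$ is subharmonic on $D\setminus\{1\}$. It is bounded near $1$, and $0\le d\le2\gamma$. Hence $d=0$. ∎

The next lemma converts growth rates into pointwise information about $\mathcal A$.

**Lemma 6.** *Suppose that $w_i+w_j=0$ on a domain $O\subset D\setminus\{1\}$, where $i\neq j$. Then $y=2\partial w_i$ is holomorphic on $O$, it satisfies*
$$y^2=-\frac{\Delta}{k^4(k-1)^2},$$
*and $\mathcal A/y$ is holomorphic on $O$.*

*Proof.* Let $\Pi_N$ be the holomorphic matrix with $\Pi_N\Psi e_i=\Psi e_i$ and $\Pi_N\Psi e_j=-\Psi e_j$. It is traceless and satisfies
$$\Pi_N^2=I,\qquad \partial_k\Pi_N=N[\mathcal A_N,\Pi_N].$$
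Locally uniformly on $O$, we also have $\|\Pi_N\|\le C\|\Psi e_i\|\,\|\Psi e_j\|=e^{o(N)}$.

Take a closed disc of radius $2R$ in $O$ on which $\Delta\ne0$. There $\mathcal A_N^{\pm1}$ are uniformly bounded for large $N$. Write $\Pi_N=\nu\mathcal A_N+\Pi^\perp$, where $\nu$ is a scalar and $\Pi^\perp$ anticommutes with $\mathcal A_N$. Then
$$\Pi^\perp=\frac1{2N}\mathcal A_N^{-1}\partial_k\Pi_N,\qquad \nu^2\mathcal A_N^2+(\Pi^\perp)^2=I .$$
Hence $\|\Pi_N\|\le C(1+\|\partial_k\Pi_N\|/N)$.

Let $M(\rho)$ be the maximum of $\|\Pi_N\|$ on the concentric disc of radius $\rho$. Cauchy's estimate gives
$$M(\rho)\le C+\tfrac12M(\rho+2C/N).$$
Iterating $n=\lfloor RN/2C\rfloor$ times, we obtain
$$M(R)\le2C+2^{-n}e^{o(N)}=2C+o(1).$$
By the maximum principle, $\Pi_N$ is locally bounded near the zeros of $\Delta$ in $O$ as well.

A subsequence of $\Pi_N$ converges to a holomorphic traceless $\Pi$ with $\Pi^2=I$ and $[\mathcal A,\Pi]=0$. Thus $\mathcal A=y\Pi$, where $y=\frac12\operatorname{tr}(\mathcal A\Pi)$. Since $\Pi_Nn_i=n_i$, formula (3.4) gives $2\partial w_i=y$. ∎

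**Lemma 7.** *The polynomial $\Delta$ is admissible. For type E, $k+\kappa$ divides $A$ and $B$. For type P with $q(a)q(b)\ne0$, the polynomial $q$ divides $A$ and $B$.*

*Proof.* **Step 1: a formula for $w$.** By Lemma 6, $dw=\pm\operatorname{Im}\omega$ on $\{w>0\}$, and $w$ does not vanish on any open set.

Let $w(k_0)=0$ and $\Delta(k_0)\ne0$, and take a small square in the coordinate $z=\int_{k_0}^k\omega$. On each component of $\{w>0\}$ in this square, $w=\pm\operatorname{Im}z+\text{const}$. The component is therefore the whole part of the square where this expression is positive. These components are disjoint, have dense union, and miss $z=0$. It follows that $w=|\operatorname{Im}z|$. By continuation,
$$w(k)=\Big|\operatorname{Im}\int_{k_0}^k\omega\Big| \tag{3.5}$$
for every zero $k_0$ of $w$ and every path in $D\setminus\{1\}$.

**Step 2: the real axis.** We include $k=1$ in $D_0$. Since $w_0\ge-\frac12(w_1+w_2)\geq-\gamma$, the function $w$ tends to zero at the boundary of $D_0$. By the maximum principle, every component of $D_0$ contains $1$. Since $w_0$ is subharmonic on $D$, the set $D_0$ is also simply connected.

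Thus $w$ is the Green function of a simply connected domain, and so has no critical points there. Therefore $\Delta\ne0$ in $D_0$. By (3.3), $D_0\cap\mathbb R$ is an interval $(a,b)$ containing $1$, and $\Delta<0$ on it because $\Delta(1)=-1$.

On the rest of the positive axis, (3.3) and (T1) force $w=0$. By (3.5), $\Delta\ge0$ there. On the negative axis,
$$\Delta=A^2+4|k||B|^2\ge0. \tag{3.6}$$
Hence $0<a<1<b<\infty$, and $a,b$ are the only real zeros of odd multiplicity. Also, by (3.6), a negative zero of $\Delta$ of multiplicity $2n$ is a zero of $A$ and $B$ of multiplicity at least $n$.

**Step 3: the case $XY<0$.** Here $\operatorname{Im}\varphi>0$ in $\mathbb H$, so $w_2\ge-\gamma$ there. On $D_2\cap\mathbb H$, the function $w$ is harmonic with zero boundary values. This set is therefore empty, and $w_0+w_1=0$ in $\mathbb H$.

By Lemma 6, all zeros of $\Delta$ in $\mathbb H$ have even multiplicity. Thus $\Delta=(k-a)(k-b)q^2$ with $q=Xk^2+\dots$ real. By (T2) at infinity, $dw_0=\operatorname{Im}\omega$ for the branch $\sqrt\Delta=q\sqrt{(k-a)(k-b)}$ used in Lemma 4. At $k=0$ the last root equals $-|p|$, so (T2) gives $q(0)=-Y/|p|$. Hence $p>0$, and $\Delta$ has type P.

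The zeros of $q$ are negative or non-real. At negative zeros, divisibility follows from (3.6). At a zero in $\mathbb H$, Lemma 6 gives $A=B=B^*=0$, which also covers the conjugate zero.

**Step 4: the case $XY>0$.** By (3.2), (3.5) and (T2), half-neighbourhoods of $\infty$ and $0$ in $\mathbb H$ lie in $D_1$ and $D_2$, respectively. If $\Delta$ had no negative zero, (3.5) would give $w>0$ in a strip just above the negative axis. This strip would connect $D_1$ to $D_2$, which is impossible. Hence
$$\Delta=X^2(k+\kappa)^2(k-a)(k-b)\Delta_2,$$
where $\kappa>0$ and $\Delta_2$ is a monic quadratic that is nonnegative on $\mathbb R$.

Suppose that $\Delta_2$ has a zero $\lambda\in\mathbb H$. Then $w(\lambda)=0$, since otherwise Lemma 6 would make $\sqrt\Delta$ holomorphic at a simple zero. So (3.5) gives (1.5), and $\Delta$ has type E.

Otherwise $\Delta_2=(k-k_*)^2$ with $k_*$ real. By Step 2, $k_*\notin(a,b)$, so $\Delta$ has type P. Only the divisibility for $k_*>0$, $k_*\ne a,b$, remains to be checked.

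Near such a point, $\{w>0\}$ consists of four sectors, each bordering the real axis. If one of them belonged to $D_0$, so would its mirror image. The subharmonic function $w_0$ would then have a local maximum on the axis without being locally constant. Thus $w_1+w_2=0$ near $k_*$, and Lemma 6 gives $A(k_*)=B(k_*)=0$. ∎

Lemmas 4 and 7 prove that the admissible polynomial exists and is unique. They also show that $\Delta_N\to\Delta$ along every sequence with $(\xi_N,\eta_N)/N\to(X,Y)$. This implies that $\Delta$ is continuous in $(X,Y)$, and hence that $\mathcal S$ is open.

### 3.4. The local waves

The equations of Lemma 2 give
$$\partial_\xi\mathcal A_N=[U,\mathcal A_N]+N^{-1}U_k,\qquad \partial_\eta\mathcal A_N=[V,\mathcal A_N]+N^{-1}V_k. \tag{3.7}$$
The coefficients of $A$ and $B$ are bounded, and they include $Xv$ and $Yu$ with $XY\ne0$. Hence the translates of $(u_N,v_N)$ and $\mathcal A_N$ are precompact in $C^1_{\rm loc}$. Any limit satisfies (1.1) and
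$$\mathcal A_\xi=[U,\mathcal A],\qquad \mathcal A_\eta=[V,\mathcal A].$$
Lemma 7 applies to this limit at every point $(\xi,\eta)$.

*Type P.* Comparing the extreme coefficients gives $B=vq$, $A=(k-p)q$ and $v=-pu$. Therefore
$$(k-p)^2-4k|v|^2=k^2-2mk+p^2,$$
so $|v|^2=(m-p)/2$. Substitution into (1.1) gives (1.6).

*Type E.* By (1.3), $\ell=Y/(\kappa X)$. Thus, for some real function $\mu$,
$$A=X(k+\kappa)(k^2+\mu k+\ell),\qquad B=X(k+\kappa)(vk+\ell u).$$
Write $\prod_j(k-k_j)=k^4-E_1k^3+E_2k^2-E_3k+\ell^2$ and $r=|v|^2$. The identity $\Delta=A^2-4kBB^*$ is equivalent to
$$\mu=2r-\frac{E_1}2,\qquad \ell|u|^2=r+\frac{E_3/\ell-E_1}4,\qquad 8\ell\operatorname{Re}(\bar vu)=\mu^2+2\ell-E_2. \tag{3.8}$$
In particular, $\mu-r-\ell|u|^2=\Omega$. So $\mathcal A$ is a scalar function of $k$ times $U+\ell V+i\Omega\sigma_3$.

Combining the equations for $\mathcal A$ with $U_\eta-V_\xi+[U,V]=0$, we find
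$$(\partial_\xi+\ell\partial_\eta)(u,v)=2i\Omega\,(u,v).$$
Hence $(u,v)=e^{2i\Omega\xi}(\hat u,\hat v)(\eta-\ell\xi)$, and (1.1) becomes
$$\hat v'=2i\hat u-2i|\hat u|^2\hat v,\qquad \ell\hat u'=2i(\Omega+|\hat v|^2)\hat u-2i\hat v. \tag{3.9}$$
Let $F(r)=16\big[r|u|^2-(\operatorname{Re}\bar vu)^2\big]$. By (3.8), this is a quartic in $r$ with leading coefficient $-4/\ell^2$. From (3.9), $r'=-4\operatorname{Im}(\bar vu)$, and therefore
$$(r')^2=F(r),\qquad r''=\frac8\ell\big[\ell|u|^2+r-\mu\operatorname{Re}(\bar vu)\big]=\tfrac12F'(r).$$

To factor $F$, choose square roots $s_j$ of the $k_j$ with $\prod s_j=\ell$, and write
$$\prod_j(s-s_j)=s^4-2v_*s^3+\mu_*s^2-2\ell u_*s+\ell .$$
Multiply this by the same expression with $s$ replaced by $-s$. The result shows that (3.8) holds with $(r,|u|^2,\operatorname{Re}\bar vu)$ replaced by $(v_*^2,u_*^2,u_*v_*)$. Thus $F(v_*^2)=0$, where $v_*=\frac12\sum s_j$.

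The allowed choices of signs give the four distinct zeros $r_1,\dots,r_4$, of which only $r_1<r_2$ are real. This proves (1.7). Since the zeros are simple and $r''=\frac12F'(r)$, the function $r$ oscillates periodically between $r_1$ and $r_2$.

At a point where $r=r_2>0$, the product $\bar vu$ is real and is fixed by (3.8). So $(\hat u,\hat v)$ is known there up to a phase, and (3.9) determines it everywhere. This proves (a) and (b). The uniform convergence on compact sets follows from (a), because the sequence $(\xi_N,\eta_N)$ was arbitrary.

### 3.5. The weak limit

Solving (1.4) for $(X,Y)$ gives
$$(X,Y)=\pm\frac{\big(m-p^2,\;-p^3(m-1)\big)}{(m^2-p^2)\sqrt{2m-1-p^2}}. \tag{3.10}$$
The condition $q(a)q(b)=0$ means that
$$(m-p^2)(3m-1)k+p^2(p^2-1)=0\quad\text{for }k=a\text{ or }k=b .$$
This is a nontrivial algebraic condition on $(m,p)$. Hence $\Gamma$ lies on an algebraic curve and has measure zero.

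Let $\bar r(X,Y)$ be the mean of $|v|^2$ for the local wave, and set
$$r_{N,L}(X,Y)=\frac1L\int_0^L|v_N(NX,NY+\eta)|^2\,d\eta .$$
By (a) and (b), for almost every $(X,Y)$,
$$\limsup_{N\to\infty}|r_{N,L}-\bar r|\le C(X,Y)/L .$$
By (3.1), these functions have a locally integrable majorant. For fixed $L$, the difference $r_{N,L}-|v_N(NX,NY)|^2$ tends to zero in distributions.

Letting $N\to\infty$ and then $L\to\infty$, we obtain $|v_N(NX,NY)|^2\to\bar r$ in distributions. The same argument, with averages in $\xi$, applies to $u_N$. Theorem 2 is proved. ∎

## 4. Proof of Theorem 3

On the line $\eta=0$, put $\nu=NB(1)$ and $v=v_N$. Then
$$\frac{NA}{k(k-1)}=\xi k+\frac{2\xi|v|^2k}{k-1},\qquad \frac{NB}{k(k-1)}=\xi v+\frac\nu{k-1}.$$
The lower left entry of the first equation in (3.7) splits into a constant term and a pole at $k=1$. These give the exact system
$$\xi v_\xi+\tfrac12v=2i\xi|v|^2v-2i\nu,\qquad \nu_\xi=4i\xi|v|^2v-2i(1+|v|^2)\nu .$$
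Put $\tau=N^2\xi$ and
$$(Z_N,\chi_N)=N^{-1}(v,-2i\nu)\exp\Big(2i\int_0^\xi|v|^2\Big).$$
The system becomes
$$\tau Z_N'+\tfrac12Z_N=\chi_N+4i\tau|Z_N|^2Z_N,\qquad \chi_N'=N^{-2}\big(8\tau|Z_N|^2Z_N-2i\chi_N\big).$$
By Theorem 1, $|Z_N|\le2$ and $\chi_N(0)=\frac12Z_N(0)=1$. Hence $\chi_N=1+\mathcal O(N^{-2})$ on bounded sets. Integrating the first equation gives
$$Z_N(\tau)=2+4i\tau\int_0^1\sqrt\sigma\,\big(|Z_N|^2Z_N\big)(\sigma\tau)\,d\sigma+\mathcal O(N^{-2}).$$
By Gronwall's inequality, $Z_N$ converges locally uniformly, and its limit $Z$ satisfies $Z_N=Z+\mathcal O(N^{-2})$. The limit solves the integral equation without the error term. For continuous functions this equation is equivalent to (1.8), and the same estimate gives uniqueness.

This proves the theorem for $v_N$ on $\eta=0$, and by (2.5) for $u_N$ on $\xi=0$. Let $(\tilde u,\tilde v)=N^{-1}(u_N,v_N)$, regarded as functions of $(\tau_1,\tau_2)$. They are bounded by $2$, and (1.1) gives
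$$\partial_{\tau_1}\tilde u=-2i|\tilde v|^2\tilde u+\mathcal O(N^{-2}),\qquad \partial_{\tau_2}\tilde v=-2i|\tilde u|^2\tilde v+\mathcal O(N^{-2}).$$
It follows first that $|\tilde v|^2=|Z(\tau_1)|^2+\mathcal O(N^{-2})$ and $|\tilde u|^2=|Z(\tau_2)|^2+\mathcal O(N^{-2})$. Integrating the two equations along the characteristics then gives the stated formula. ∎

## 5. Examples of the limiting pattern

### 5.1. The profile at $t=0$

Here $Y=-X$ and $x=4NX$. The first equation in (1.4) becomes
$$(p-1)\big[m(p^2+p+1)-p^2\big]=0 .$$
Since $p>0$ and $m>1$, we have $p=1$. With $\rho^2=(m-1)/2$, the second equation becomes $4|X|\rho(1+\rho^2)=1$.

Thus, at $t=0$ and $x=Ny$ with $y\ne0$, both $|u_N|$ and $|v_N|$ converge to the positive root $\rho(y)$ of
$$\rho^3+\rho=1/|y| .$$
The mass of this profile is
$$\int_{\mathbb R}2\rho^2\,dy=8\int_0^\infty\frac{d\rho}{1+\rho^2}=4\pi,$$
which equals the rescaled mass given by Theorem 1. Therefore $|u_N|$ and $|v_N|$, as functions of $y$, converge to $\rho$ in $L^2(\mathbb R)$. In particular, the peak of height $2N$ carries a vanishing fraction of the mass.

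### 5.2. The line $x=0$

Here $X=Y=t/(4N)$, and the first equation in (1.4) becomes
$$(p+1)\big[m(p^2-p+1)-p^2\big]=0 .$$
The second factor cannot vanish when $2m>1+p^2$. So $p=-1$ and $q=X(k^2+(m-1)k+1)$, whose zeros are real exactly when $m\ge3$.

The amplitude $\rho=\sqrt{(m+1)/2}$ solves
$$\rho^2\sqrt{\rho^2-1}=N/|t| ,$$
and $m\ge3$ is equivalent to $|t|\le N/2$. Thus the limiting amplitude at the centre decreases to $\sqrt2$ as $|t|$ increases to $N/2$. For $|t|>N/2$, the local limit is a periodic wave.

### 5.3. The boundary of $\mathcal S$

Let $X,Y>0$. Consider the pairs $(m,p)$ of type P for which $q$ has two distinct real zeros outside $[a,b]$. They form an open set, on which the map (3.10) is continuous and, by Theorem 2, injective. By invariance of domain, its image is open.

Hence the part of $\partial\mathcal S$ off the light cone lies in the union of $\Gamma$ and the curve on which $q$ has a double zero $-\kappa$. On the latter, $m=1+2\kappa$ and $p^2=\kappa(1+2\kappa)/(2+\kappa)$, so
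$$(X,Y)=\frac{\big(\sqrt{2+\kappa},\;\kappa^{5/2}\sqrt{1+2\kappa}\big)}{(1+\kappa)^2\sqrt{2(1+4\kappa+\kappa^2)}},\qquad \kappa>0 .$$
This arc joins the points $(1,0)$ and $(0,1)$ of the light cone. It passes through $(1/8,1/8)$, which is the point $x=0$, $t=N/2$.
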